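\documentclass[12pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isotropic doubling measures of small dimension]{Isotropic doubling measures of small dimension via balanced nested cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ and $n-1<s<n$, we construct a set of Hausdorff and packing dimension $s$ in $\R^n$ such that the restriction of the $s$-dimensional Hausdorff measure to it is isotropic doubling. This answers a question of Kovalev, Maldonado and Wu in the negative, and the bound $n-1$ is optimal. The examples stay isotropic doubling under $C^{1,\alpha}$ changes of variables, whereas no measure with a singular part does so under all $C^1$ changes of variables.
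\end{abstract}

\maketitle

\section{Introduction and notation}

A nonzero Radon measure $\mu$ on $\R^n$, $n\ge2$, is \emph{isotropic doubling} with constant $A\ge1$ if
\[
  \mu(R_1)\le A\mu(R_2)
\]
whenever $R_1$ and $R_2$ are congruent boxes that intersect. Here a \emph{box} is a closed rectangular parallelepiped with nonempty interior. Its orientation and the ratios of its sides are arbitrary.

This class was introduced by Kovalev, Maldonado and Wu \cite{KMW}, who found that the condition is satisfied by the differentials of certain monotone quasiconformal mappings. It is far more restrictive than ordinary doubling. A doubling measure may live on a set of arbitrarily small Hausdorff dimension \cite{Wu}, or even packing dimension \cite{KRS}, while an isotropic doubling measure is absolutely continuous with respect to $\HH^{n-1}$. Kovalev, Maldonado and Wu constructed an isotropic doubling measure that is singular to Lebesgue measure \cite[Theorem 1.6]{KMW}. They asked whether every isotropic doubling measure is absolutely continuous with respect to $\HH^s$ for all $s<n$. Chen and Wen \cite{ChenWen} later studied the null sets of these measures and showed that they include the graphs of continuous functions. To our knowledge, no example of dimension less than $n$ has been found.

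In Theorem \ref{thm:dim}, we answer the question negatively. For each $n-1<s<n$ there is a set $E$ of packing dimension $s$ for which $\HH^s|_E$ is isotropic doubling. In view of the known lower bound (Lemma \ref{lem:lower}), the possible dimensions of isotropic doubling measures are therefore exactly the numbers in $(n-1,n]$. The dimension can be less than $n$ for any prescribed constant $A>1$. By Theorem \ref{thm:exist}, our measures remain isotropic doubling under bi-Lipschitz maps with H\"older continuous derivative. Theorem \ref{thm:rigid} shows that a continuous derivative is not enough, for these or for any other singular measures.

Our starting point is the mass distribution on nested cubes of K\"aenm\"aki, Rajala and Suomala \cite{KRS}. There the subcubes near the boundary of a cube receive a fixed share of its mass. This keeps neighbouring cubes comparable, however unevenly the mass is spread in the interior, and so doubling is compatible with small dimension. We likewise leave the density unchanged on the boundary of each cube and concentrate it inside. We use the remaining freedom to balance the density along all line segments.

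To control all segments in one cube, we combine a large deviation bound with a finite net, as Shmerkin and Suomala \cite{SS1,SS2} did for projections and slices of random measures; see also Kolountzakis \cite{Kol} for colourings of a checkerboard with small discrepancy along segments. Isotropic doubling, however, needs two-sided estimates with one constant in every cube of every generation. We obtain them in Theorem \ref{thm:weights} by choosing each generation in several rounds. In each round, the choices already made are shifted cyclically in larger and larger blocks, in a way that preserves what the earlier rounds achieved.

We write $|E|$ for Lebesgue measure, $B(x,r)$ for a closed ball, $\Phi\mu$ for the image of $\mu$ under a map $\Phi$, and $\Z_M$ for the integers modulo $M$. A \emph{segment} is a bounded connected subset of a line, and integrals over segments are taken with respect to length. Given an integer $b\ge2$, let $\QQ_k$, $k\ge0$, be the partition of $\R^n$ into the cubes $b^{-k}(z+[0,1)^n)$, $z\in\Z^n$. The side length of a cube $Q$ is $\ell(Q)$. The constant implied in $O(\eps)$ depends only on $n$.

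\section{Construction of balanced weights}

All our choices are made with the following lemma.

\begin{lemma}\label{lem:shift}
Let $\mathcal J$ and $\NN$ be finite sets. Suppose that the numbers $y(i,c,I)\in[0,a]$, where $i\in\mathcal J$, $c\in\Z_M$ and $I\in\NN$, satisfy
\[
  \bar y(I):=\frac1M\sum_{i,c}y(i,c,I)\le S\qquad\text{for all }I\in\NN.
\]
If $0<t\le S$ and $2M\,\#\NN\exp(-t^2/(3aS))<1$, then there are $\sigma_i\in\Z_M$ such that
\[
  \Bigl|\sum_i y(i,c+\sigma_i,I)-\bar y(I)\Bigr|\le t\qquad\text{for all }c\in\Z_M\text{ and }I\in\NN.
\]
\end{lemma}

\begin{proof}
Choose the $\sigma_i$ independently and uniformly. For fixed $c$ and $I$, the sum has independent terms in $[0,a]$, mean $\bar y(I)$ and variance at most $aS$. By Bernstein's inequality, it deviates from its mean by more than $t$ with probability at most
\[
  2\exp\Bigl(-\frac{t^2}{2(aS+at/3)}\Bigr)\le2\exp\Bigl(-\frac{t^2}{3aS}\Bigr).
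\]
The sum of these probabilities over $c$ and $I$ is less than one.
\end{proof}

The set $\NN$ will consist of segments. Divide a half-open cube $Q$ into $P^n$ equal subcubes, and let $\NN(Q,P)$ be the family of the at most $P^{2n}$ segments joining their lower corners. Suppose that $|F|\le B$ and that $F$ is $B/\ell(Q)$-Lipschitz on $Q$. Then for every segment $I\subset Q$ there is $I'\in\NN(Q,P)$ with
\begin{equation}\label{eq:net}
  \Bigl|\int_IF-\int_{I'}F\Bigr|\le\frac{3nB\ell(Q)}{P}.
\end{equation}
Indeed, it suffices to move each endpoint by at most $\sqrt n\,\ell(Q)/P$ in the formula $\int_{[x,y]}F=|y-x|\int_0^1F(x+t(y-x))\,dt$.

We first describe how the mass is distributed within a single cube.

\begin{lemma}\label{lem:pattern}
Let $0<\theta,\tau,\eps<1$ and let $b$ be large enough, depending on $n,\theta,\tau,\eps$. Let $2\le M\le b^\theta$ be an integer and $T=1+\tau(M-1)$. Then there are functions $g_c\colon[0,1]^n\to[1-\tau,T]$, $c\in\Z_M$, such that
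\begin{enumerate}[(i)]
  \item $g_c=1$ on the boundary of $[0,1]^n$,
  \item $\sum_cg_c\equiv M$ and $\int_{[0,1]^n}g_c=1$,
  \item $|\{g_c=T\}|\ge(1-\eps)/M$,
  \item $\log g_c$ is $\eps b$-Lipschitz,
  \item $|\int_I(g_c-1)|\le\eps$ for every segment $I\subset[0,1)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a multiple of $M$ between $b^{(1+\theta)/2}$ and $2b^{(1+\theta)/2}$, and divide the unit cube into $N^n$ equal cells $q$. Take functions $0\le\psi_q\le1$, all translates of each other, such that $\psi_q$ vanishes outside the interior of $q$, equals $1$ on a set of measure $(1-\eps)|q|$, and is $C(n,\eps)N$-Lipschitz. Put $\varphi_q=(M^{\psi_q}-1)/(M-1)$.

Split the cells in any way into groups of $M$, and label the cells of group $i$ as $q(i,c)$, $c\in\Z_M$. For shifts $\sigma_i\in\Z_M$ to be chosen, define
\[
  g_c=1+\tau\Bigl(M\sum_i\varphi_{q(i,c+\sigma_i)}-\sum_q\varphi_q\Bigr).
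\]
Thus $g_c=1-\tau+\tau M^{\psi_q}$ on one cell $q$ of each group, and $g_c=1-\tau\varphi_q$ on the other cells. This gives the stated range and (i)--(iii). In both cases
\[
  |\nabla\log g_c|\le\frac{2\log M}{1-\tau}|\nabla\psi_q|,
\]
so (iv) holds for large $b$.

For (v), apply Lemma \ref{lem:shift} with $\NN=\NN([0,1)^n,b^3)$ and
\[
  y(i,c,I)=M\int_I\varphi_{q(i,c)},\qquad a=\sqrt n\,M/N,\qquad S=\sqrt n,\qquad t=\eps/2.
\]
This is allowed for large $b$, since $2b^{1+6n}\exp(-\eps^2b^{(1-\theta)/2}/(12n))<1$. We get $|\int_I(g_c-1)|\le\eps/2$ for all $c$ and all $I\in\NN$. By (iv), we may use \eqref{eq:net} with $F=g_c-1$ and $B=b^2$. The resulting error $3n/b$ is at most $\eps/2$ for large $b$.
\end{proof}

Fix these functions and a number $s\in(n-1,n)$. We define weights $W_k$ on $\R^n$ recursively, starting from $W_0=1$. Once $W_k$ is known, set
\[
  w(Q)=\sup_QW_k\quad\text{and}\quad\lambda(Q)=w(Q)\ell(Q)\qquad\text{for }Q\in\QQ_k,
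\]
and call $Q$ \emph{active} if $w(Q)\le b^{(n-s)k}$. Give each $Q\in\QQ_k$ a \emph{colour} $c(Q)\in\Z_M$. For $x\in Q=b^{-k}(z+[0,1)^n)$, let
\[
  G_k(x)=\begin{cases}
    g_{c(Q)}(b^kx-z),&\text{if $Q$ is active},\\
    1,&\text{otherwise},
  \end{cases}
\]
and put $W_{k+1}=W_kG_k$. The particular rule that decides which cubes are active matters only in Section \ref{sec:dim}.

Since $G_k=1$ on the boundary of every cube of $\QQ_k$, the function $\log G_k$ is $\eps b^{k+1}$-Lipschitz on all of $\R^n$. Hence, whatever the colours are,
\begin{equation}\label{eq:lip}
  |\log W_k(x)-\log W_k(y)|\le2\eps b^k|x-y|\qquad\text{for }x,y\in\R^n.
\end{equation}
Since $G_k\le M\le b^\theta$, we also have
\begin{equation}\label{eq:decay}
  \lambda(Q')\le b^{-(1-\theta)(j-k)}\lambda(Q)\qquad\text{if }Q'\in\QQ_j,\ Q\in\QQ_k,\ Q'\subset Q.
\end{equation}

\begin{theorem}\label{thm:weights}
There are $C_0,\eps_0>0$, depending only on $n$, with the following property. Let $0<\theta,\tau<1$, $0<\eps\le\eps_0$ and $\kappa=(1-\theta)/16$, and let $b\ge2^{1/\kappa}$ be large enough, depending on $n,\theta,\tau,\eps$. Then, for any $M$ and $s$ as above, the colours can be chosen so that
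\begin{equation}\label{eq:main}
  \Bigl|\int_I(W_{K+1}-W_K)\Bigr|\le C_0\eps b^{-\kappa(K-k)}\lambda(Q)
\end{equation}
for all $K\ge k\ge0$, all $Q\in\QQ_k$ and all segments $I\subset Q$.
\end{theorem}

\begin{proof}
Let $C_1=2(2\sqrt n)^n$, $C_0=7nC_1$ and $\eps_0=1/(2C_0)$. Fix $K\ge0$ and assume that $W_0,\dots,W_K$ have been constructed so that \eqref{eq:main} holds for all smaller values of $K$. We have to colour $\QQ_K$.

We begin with two consequences of the induction hypothesis. Let $k\le j\le K$ and $Q\in\QQ_k$, and let $I\subset Q$ be a segment. Summing \eqref{eq:main} gives
\begin{equation}\label{eq:upper}
  \int_IW_j\le(\sqrt n+2C_0\eps)\lambda(Q)\le2\sqrt n\,\lambda(Q).
\end{equation}
The cubes $Q'\in\QQ_j$ that meet $I$ lie in $Q$ and within distance $\sqrt n\,b^{-j}$ of a line containing $I$. By \eqref{eq:upper} and Fubini's theorem, the integral of $W_j$ over their union is at most $(2\sqrt n)^nb^{-j(n-1)}\lambda(Q)$. By \eqref{eq:lip}, $W_j\ge w(Q')/2$ on $Q'$. Therefore
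\begin{equation}\label{eq:chain}
  \sum_{Q'\in\QQ_j,\ Q'\cap I\ne\emptyset}\lambda(Q')\le C_1\lambda(Q).
\end{equation}

Given a colouring of $\QQ_K$ and $c\in\Z_M$, let $G^c$ denote the function $G_K$ obtained after adding $c$ to every colour. By Lemma \ref{lem:pattern}(ii), the mean of $G^c$ over $c$ is identically $1$. For $0\le m\le K$, we say that the colouring is \emph{balanced at depth $m$} if
\begin{equation}\label{eq:balanced}
  \Bigl|\int_IW_K(G^c-1)\Bigr|\le7n\eps b^{-2\kappa m}\lambda(Q)
\end{equation}
for all $Q\in\QQ_{K-m}$, all segments $I\subset Q$ and all $c\in\Z_M$. We shall find a colouring that is balanced at each of the depths $0,1,2,4,8,\dots$ not exceeding $K$.

Every colouring is balanced at depth $0$. Indeed, if $I\subset Q\in\QQ_K$, then $|\int_I(G^c-1)|\le\eps\ell(Q)$ by Lemma \ref{lem:pattern}(v), and so
\[
  \int_I|G^c-1|\le\int_I(G^c+1)\le(2\sqrt n+1)\ell(Q).
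\]
By \eqref{eq:lip}, $|W_K-w(Q)|\le2\sqrt n\,\eps w(Q)$ on $Q$. The left side of \eqref{eq:balanced} is thus at most $(1+4n+2\sqrt n)\eps\lambda(Q)\le7n\eps\lambda(Q)$.

Let now $m'<m\le K$ be consecutive depths in our list, so that $m-m'\ge m/2$. Suppose that the colouring is balanced at all listed depths up to $m'$. For each $Q'\in\QQ_{K-m'}$, we are going to add one element $\sigma_{Q'}\in\Z_M$ to the colours of all cubes of $\QQ_K$ inside $Q'$. Because \eqref{eq:balanced} is required for every $c$, any such change preserves balance at the listed depths up to $m'$.

We choose the shifts separately in each $Q\in\QQ_{K-m}$. For $Q'\subset Q$ in $\QQ_{K-m'}$ and $I\in\NN=\NN(Q,b^{5m})$, set
\[
  y(Q',c,I)=\int_{I\cap Q'}W_KG^c.
\]
By \eqref{eq:upper}, $\bar y(I)=\int_IW_K\le S:=2\sqrt n\,\lambda(Q)$. Balance at depth $m'$, together with \eqref{eq:upper} and \eqref{eq:decay}, gives
\[
  0\le y(Q',c,I)\le(2\sqrt n+7n\eps)\lambda(Q')\le a:=3\sqrt n\,b^{-8\kappa m}\lambda(Q).
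\]
Let $t=3n\eps b^{-2\kappa m}\lambda(Q)$. Then $t\le S$ and $t^2/(3aS)\ge\eps^2b^{4\kappa m}$. Writing $x=b^m\ge b$, we have
\[
  2M\,\#\NN\exp\bigl(-t^2/(3aS)\bigr)\le2x^{1+10n}\exp(-\eps^2x^{4\kappa})<1
\]
once $b$ is large, independently of $m$ and $K$. By Lemma \ref{lem:shift}, the shifts can be chosen so that, for the new colouring, $F=W_K(G^c-1)$ satisfies $|\int_IF|\le t$ for all $c$ and all $I\in\NN$.

On $Q$, both $W_K$ and $W_KG^c$ are at most $M^{m+1}w(Q)$, and their logarithms are $2\eps b^{m+1}/\ell(Q)$-Lipschitz by \eqref{eq:lip}. So \eqref{eq:net} applies to $F$ with $B=b^{4m}w(Q)$. For every segment $I\subset Q$ we obtain
\[
  \Bigl|\int_IF\Bigr|\le t+3nb^{-m}\lambda(Q)\le7n\eps b^{-2\kappa m}\lambda(Q),
\]
provided that $b^{1-2\kappa}\ge1/\eps$. The new colouring is thus balanced at depth $m$ as well. After finitely many rounds, we have a colouring balanced at all listed depths, and we use it to define $G_K$.

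Finally, let $I\subset Q\in\QQ_k$ with $k\le K$. Let $m$ be the largest listed depth not exceeding $K-k$, so that $2m\ge K-k$. Apply \eqref{eq:balanced} with $c=0$ to the segments $I\cap Q'$, $Q'\in\QQ_{K-m}$, and sum using \eqref{eq:chain}. This gives \eqref{eq:main}.
\end{proof}

\section{Existence of isotropic doubling measures}

By a \emph{$C^{1,\alpha}$ change of variables}, $0<\alpha\le1$, we mean a bi-Lipschitz $C^1$ diffeomorphism of $\R^n$ whose derivative is $\alpha$-H\"older continuous on $\R^n$. The inverse of such a map is of the same kind. From now on, the weights $W_k$ are those of Theorem \ref{thm:weights}, and we decrease $\eps_0=\eps_0(n)$ when necessary.

\begin{theorem}\label{thm:exist}
The measures $W_K\,dx$ converge weakly to a Radon measure $\mu$ with the following properties:
\begin{enumerate}[(i)]
  \item $\mu(Q)=(1+O(\eps))w(Q)|Q|$ for all $k\ge0$ and $Q\in\QQ_k$,
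  \item $\mu$ is isotropic doubling with constant $(1+O(\eps))T/(1-\tau)$,
  \item $\Phi\mu$ is isotropic doubling for every $0<\alpha\le1$ and every $C^{1,\alpha}$ change of variables $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
A segment $I$ of length between $b^{-k}$ and $2b^{-k}$ meets at most $3^n$ cubes $Q\in\QQ_k$. By \eqref{eq:lip}, each of them satisfies $\lambda(Q)\le2\int_IW_k$. Longer segments can be cut into such pieces. So \eqref{eq:main} gives
\begin{equation}\label{eq:step}
  \Bigl|\int_I(W_{K+1}-W_K)\Bigr|\le2\cdot3^nC_0\eps b^{-\kappa(K-k)}\int_IW_k
\end{equation}
for all $K\ge k$ and all segments $I$ of length at least $b^{-k}$. Summing over the generations, we get
\begin{equation}\label{eq:segment}
  \int_IW_K=(1+O(\eps))\int_IW_k,
\end{equation}
where the factor lies in $[\frac12,2]$ if $\eps_0$ is small. By Fubini's theorem, \eqref{eq:step} and \eqref{eq:segment} also hold with $I$ replaced by any box whose longest side is at least $b^{-k}$.

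In particular, $\int_QW_K$ converges for every $Q\in\bigcup_k\QQ_k$, so the weak limit $\mu$ exists. Taking $k=0$, we see that $\int_RW_K\le2|R|$ whenever the longest side of $R$ is at least $1$. As $n\ge2$, a bounded piece of a hyperplane lies in the interior of such a box of arbitrarily small volume. Hence hyperplanes are $\mu$-null, and
\begin{equation}\label{eq:box}
  \mu(R)=\lim_{K\to\infty}\int_RW_K=(1+O(\eps))\int_RW_k
\end{equation}
for every box $R$ whose longest side is at least $b^{-k}$. With \eqref{eq:lip}, this proves (i).

Let $R_1$ and $R_2$ be congruent intersecting boxes with longest side $L$, and let $k\ge0$ be the least integer with $b^{-k}\le L$. If $k=0$, then $W_k=1$. If $k\ge1$, then $R_1\cup R_2$ has diameter at most $2\sqrt n\,b^{1-k}$. On this set, the ratio of any two values of $W_k=W_{k-1}G_{k-1}$ is at most $e^{4\sqrt n\eps}T/(1-\tau)$. In both cases (ii) follows from \eqref{eq:box}.

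For (iii), keep $R_1$, $R_2$, $L$ and $k$, and put $\Theta=\Phi^{-1}$. Let $\Lambda\ge1$ bound the bi-Lipschitz constant of $\Theta$ and the H\"older constant of $D\Theta$. In the rest of the proof, constants may depend on $\Lambda$, $\alpha$ and the parameters of the construction. For $x\in\R^n$ and a unit vector $e$, write
\[
  \gamma(t)=\Theta(x+te)\quad\text{and}\quad a_K=\int_0^LW_K(\gamma(t))\,dt.
\]
We claim that $a_K$ is comparable to $a_k$, uniformly in $K\ge k$, $x$, $e$ and $L$.

Let $m=K-k$ and $j=K-\lfloor\alpha m/4\rfloor$, so that $j\ge k+3m/4$. If $m$ exceeds a suitable constant, then $L\ge\Lambda b^{-j}$, and we may divide $[0,L]$ into intervals $J$ of length between $\Lambda b^{-j}$ and $2\Lambda b^{-j}$. Let $\gamma_J$ be the first order Taylor polynomial of $\gamma$ at an endpoint of $J$. On $J$ we have
\[
  b^{K+1}|\gamma-\gamma_J|\le Cb^{K-j-\alpha j}\le Cb^{-\alpha m/2}.
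\]
By \eqref{eq:lip}, replacing $\gamma$ with $\gamma_J$ changes the logarithms of $\int_JW_K\circ\gamma$ and $\int_JW_{K+1}\circ\gamma$ by at most $Cb^{-\alpha m/2}$. The segment $\gamma_J(J)$ has length at least $b^{-j}$. Thus \eqref{eq:step} and \eqref{eq:segment}, with $j$ in place of $k$, give
\[
  \Bigl|\int_J(W_{K+1}-W_K)\circ\gamma_J\Bigr|\le Cb^{-\kappa\alpha m/4}\int_JW_K\circ\gamma_J.
\]
Summing over $J$, we conclude that $|a_{K+1}/a_K-1|\le Cb^{-\kappa\alpha m/4}$ when $m$ exceeds a constant. For every $m$ we have $1-\tau\le a_{K+1}/a_K\le T$. Hence $\sum_{K\ge k}|\log(a_{K+1}/a_K)|\le C$, which is the claim.

Fix $x_0\in R_1\cap R_2$. The function $W_k\circ\Theta$ is comparable to $W_k(\Theta(x_0))$ on $R_1\cup R_2$; this is trivial for $k=0$ and follows from \eqref{eq:lip} otherwise. By the claim and Fubini's theorem,
\[
  C^{-1}W_k(\Theta(x_0))|R_i|\le\int_{R_i}(W_K\circ\Theta)|\det D\Theta|\le CW_k(\Theta(x_0))|R_i|
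\]
for $i=1,2$ and $K\ge k$. The measures $(W_K\circ\Theta)|\det D\Theta|\,dx$ converge weakly to $\Phi\mu$. As before, the upper bound with $k=0$ shows that hyperplanes are $\Phi\mu$-null. So both bounds pass to the limit, and (iii) follows.
\end{proof}

\section{Dimension of isotropic doubling measures}\label{sec:dim}

We use two standard facts about a Radon measure $\mu$ and a Borel set $E$. If $\limsup_{r\downarrow0}r^{-s}\mu(B(x,r))$ lies between two positive constants for all $x\in E$, then $\mu|_E$ and $\HH^s|_E$ are bounded by constant multiples of each other \cite[Theorem 6.9]{Mattila}. If $\log\mu(B(x,r))/\log r\to s$ as $r\downarrow0$ for all $x\in E$, and $\mu(E)>0$, then $E$ has Hausdorff and packing dimension $s$ \cite[Proposition 2.3]{Falconer}.

\begin{theorem}\label{thm:dim}
Let $n\ge2$.
\begin{enumerate}[(i)]
  \item For every $n-1<s<n$ there is a Borel set $E\subset\R^n$ of Hausdorff and packing dimension $s$ such that $\HH^s|_E$ is isotropic doubling. Moreover, $\HH^s|_{\Phi(E)}$ is isotropic doubling for every $0<\alpha\le1$ and every $C^{1,\alpha}$ change of variables $\Phi$.
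  \item For every $A>1$ there is an isotropic doubling measure with constant $A$ that is carried by a set of packing dimension less than $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be as in Theorem \ref{thm:exist}; the parameters will be chosen at the end. Let $Q_k(x)$ be the cube of $\QQ_k$ containing $x$, put $h=(n-s)\log b$, and define
\[
  X_k(x)=\log w(Q_k(x))-kh.
\]
Then $X_0=0$, and $Q_k(x)$ is active exactly when $X_k(x)\le0$. We have $X_{k+1}\le X_k+\log M$ on active cubes and $X_{k+1}\le X_k$ on the others. Hence $X_k\le\log M$ for all $k$. By Theorem \ref{thm:exist}(i),
\begin{equation}\label{eq:mass}
  \mu(Q_k(x))=(1+O(\eps))e^{X_k(x)}b^{-ks}.
\end{equation}
In particular, there is a constant $C$ such that
\begin{equation}\label{eq:frostman}
  \mu(B(x,r))\le Cr^s\qquad\text{for all }x\in\R^n\text{ and }0<r\le1.
\end{equation}

If $y\in Q'\subset Q$ with $Q'\in\QQ_{k+1}$ and $Q\in\QQ_k$, then $w(Q')/w(Q)=(1+O(\eps))G_k(y)$ by \eqref{eq:lip}. So the increments of $X_k$ are uniformly bounded. If $Q$ is active and has colour $c$, then Theorem \ref{thm:exist}(i) yields
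\begin{equation}\label{eq:drift}
  \sum_{Q'\subset Q}\frac{\mu(Q')}{\mu(Q)}\log\frac{w(Q')}{w(Q)}
  =\int_{[0,1]^n}(1+O(\eps))\,g_c\,(\log g_c+O(\eps)).
\end{equation}
Since $\int g_c=1$, we have $\int g_c\log g_c=\int(g_c\log g_c-g_c+1)$, and the last integrand is nonnegative. Also $|\log g_c|\le\log(T/(1-\tau))$. By Lemma \ref{lem:pattern}(iii), the quantity \eqref{eq:drift} is therefore at least
\[
  H:=\frac{1-\eps}{M}(T\log T-T+1)-C_2\eps\Bigl(1+\log\frac{T}{1-\tau}\Bigr),
\]
where $C_2$ depends only on $n$. Assume for the moment that
\begin{equation}\label{eq:entropy}
  H>h.
\end{equation}

Regard a cube of $\QQ_0$, with the normalised restriction of $\mu$, as a probability space filtered by the partitions $\QQ_k$. Let $d_k$ be the conditional expectation of $X_{k+1}-X_k$ given $\QQ_k$. We have shown that $d_k\ge H-h>0$ wherever $X_k\le0$. The martingale $Z_k=X_k-\sum_{i<k}d_i$ has bounded increments, so $Z_k/k\to0$ almost surely.

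Consider a point at which $Z_k/k\to0$. There $X_k>0$ for infinitely many $k$, for otherwise $d_k\ge H-h$ eventually, which would force $X_k\to\infty$. Next, if $X_k<0$, let $j<k$ be the last index with $X_j\ge0$. Then $X_{j+1}$ is bounded below by a constant and $d_i>0$ for $j<i<k$. Hence
\[
  X_k\ge X_{j+1}+Z_k-Z_{j+1}\ge-C-2\max_{i\le k}|Z_i|.
\]
Together with $X_k\le\log M$, this shows that $X_k/k\to0$. Thus the Borel set
\[
  E=\{x\in\R^n:X_k(x)/k\to0\text{ and }X_k(x)>0\text{ for infinitely many }k\}
\]
carries $\mu$. Since $Q_k(x)\subset B(x,\sqrt n\,b^{-k})$, the estimates \eqref{eq:mass} and \eqref{eq:frostman} show that both facts quoted before the theorem apply to $E$. So $E$ has Hausdorff and packing dimension $s$, and $\HH^s|_E$ is comparable to $\mu$. For bi-Lipschitz $\Phi$, the measure $\HH^s|_{\Phi(E)}$ is then comparable to $\Phi\mu$. A measure comparable to an isotropic doubling measure is isotropic doubling. By Theorem \ref{thm:exist}, it only remains to arrange \eqref{eq:entropy}.

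For (i), note that $n-s<1$. We can thus choose $\theta,\tau<1$ and then $\eps\le\eps_0$ so that $(1-\eps)\tau\theta-C_2\eps\theta>n-s$. Take $M=\lfloor b^\theta\rfloor$. As $b\to\infty$,
\[
  \frac{H}{\log b}\to(1-\eps)\tau\theta-C_2\eps\theta,
\]
so \eqref{eq:entropy} holds for large $b$.

For (ii), take $\theta=\frac12$ and $M=2$, so that $T=1+\tau$. Choose $\tau$ with $(1+\tau)/(1-\tau)<A$. Then choose $\eps$ so small that $H>0$ and the constant in Theorem \ref{thm:exist}(ii) is at most $A$. Fix $b$ as in Theorem \ref{thm:weights}; this choice does not depend on $s$. Now \eqref{eq:entropy} holds for all $s<n$ close enough to $n$.
\end{proof}

The range of $s$ cannot be extended downwards. This is known (see \cite[Lemma 3.1]{KMW} and \cite[\S2]{ChenWen}), but we include the short proof because we also need the first estimate in the next section.

\begin{lemma}\label{lem:lower}
Let $\mu$ be isotropic doubling with constant $A$, and let $B$ be a ball. There is $C<\infty$ such that
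\begin{equation}\label{eq:tube}
  \mu(\{x\in B:\operatorname{dist}(x,l)<r\})\le Cr^{n-1}
\end{equation}
for all lines $l$ and all $r>0$. Moreover, $\mu$ vanishes on all sets of Hausdorff dimension less than $n-1+\log_3(1+A^{-2})$.
\end{lemma}

\begin{proof}
Let $R$ be a box with sides $1,r,\dots,r$, where $r\le1$, that meets $B$. If $|v|\le1$, then some box congruent to $R$ meets both $R$ and $R+v$, so $\mu(R+v)\ge A^{-2}\mu(R)$. One can find $c(n)r^{1-n}$ disjoint translates of this kind, and they lie in a fixed ball. Hence $\mu(R)\le Cr^{n-1}$, which implies \eqref{eq:tube}.

Three consecutive translates of a box, placed end to end, have total measure at least $1+A^{-2}$ times that of the first, because the first and the third are disjoint. Starting from a cube $Q$ of side $r=3^{-j}$ that meets $B$ and tripling the length $j$ times, we arrive at a box $R$ as above. Therefore $\mu(Q)\le C(1+A^{-2})^{-j}r^{n-1}$, and the second claim follows.
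\end{proof}

\section{Failure of $C^1$ invariance}

The next proof combines the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP} with the rank one theorem of Alberti \cite{Alberti}. The latter states that if $u\colon\R^n\to\R^J$ is locally of bounded variation, then the singular part of its derivative has the form $D^su=a\otimes\xi\,|D^su|$ for some Borel maps $a\colon\R^n\to\R^J$ and $\xi\colon\R^n\to\R^n$.

\begin{theorem}\label{thm:rigid}
Let $\mu$ be a Radon measure on $\R^n$, $n\ge2$. Suppose that $\Phi\mu$ is isotropic doubling for every $C^1$ diffeomorphism $\Phi$ of $\R^n$ that equals the identity outside a ball. Then $\mu$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
For a unit vector $e$ and $0<\eta\le1$, an \emph{$(e,\eta)$-graph} is a curve $\gamma(t)=te+f(t)$, where $f\colon\R\to e^\perp$ is $\eta$-Lipschitz. Put
\[
  U(\gamma,r)=\{te+z:t\in\R,\ z\in e^\perp,\ |z-f(t)|<r\}.
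\]
We first show that for every $x$ and $e$ there are $\eta,\rho>0$ and $C<\infty$ such that
\begin{equation}\label{eq:graph}
  \mu\bigl(B(x,\rho)\cap U(\gamma,r)\bigr)\le Cr^{n-1}
\end{equation}
for all $(e,\eta)$-graphs $\gamma$ and all $r>0$.

Suppose that this fails, say at $x=0$. Let $\eta_j=2^{-j}\eta_0$, where $\eta_0>0$ is small. By Lemma \ref{lem:lower}, $\mu$ has no atoms. We can therefore choose, recursively, radii $\rho_j>\rho_j'>4\rho_{j+1}$, numbers $r_j>0$ and $(e,\eta_j)$-graphs $\gamma_j(t)=te+f_j(t)$ such that
\[
  \mu\bigl(S_j\cap U(\gamma_j,r_j)\bigr)>jr_j^{n-1},\qquad\text{where }S_j=\{y:\rho_j'\le|y|\le\rho_j\}.
\]
This strict inequality survives a small uniform change of $f_j$, so we may mollify $f_j$ and assume it smooth. Take smooth functions $0\le\chi_j\le1$ that equal $1$ on $S_j$, are supported in $\{\rho_j'/2<|y|<2\rho_j\}$, and satisfy $|\nabla\chi_j(y)|\le C/|y|$ with an absolute constant. Define
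\[
  \Phi(y)=y-\sum_{j\ge1}\chi_j(y)\bigl(f_j(y\cdot e)-f_j(0)\bigr).
\]
The terms have disjoint supports, and the derivative of the $j$th term is bounded by $(C+1)\eta_j$. For small $\eta_0$, the map $\Phi$ is thus a $C^1$ diffeomorphism equal to the identity outside a ball. It sends $S_j\cap U(\gamma_j,r_j)$ into that ball and into the $r_j$-neighbourhood of the line $f_j(0)+\R e$. So $\Phi\mu$ violates \eqref{eq:tube}. This contradiction proves \eqref{eq:graph}.

Now fix $x$. By compactness of the sphere, there are finitely many pairs $(e_i,\eta_i)$, $1\le i\le J$, for which \eqref{eq:graph} holds with a common $\rho$, and such that every nonzero vector is a positive multiple of an element of one of the sets
\[
  V_i=\{e_i+z:z\in e_i^\perp,\ |z|\le\eta_i\}.
\]
Let $\nu=\mu|_{B(x,\rho)}$, and let $\nu_r$ be its convolution with a standard mollifier supported in $B(0,r)$. For every $(e_i,\eta_i)$-graph $\gamma$, Fubini's theorem and \eqref{eq:graph} give
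\[
  \int_\R\nu_r(\gamma(t))\,dt\le Cr^{1-n}\nu(U(\gamma,3r))\le C'.
\]
Hence the lower semicontinuous functions
\[
  u_{i,r}(y)=\sup_f\int_{-\infty}^0\nu_r\bigl(y+te_i+f(t)\bigr)\,dt
\]
are uniformly bounded. Here $f\colon\R\to e_i^\perp$ ranges over the $\eta_i$-Lipschitz maps with $f(0)=0$. Continuing a curve that ends at $y$ along a vector $v\in V_i$, we see that
\[
  u_{i,r}(y+hv)-u_{i,r}(y)\ge\int_0^h\nu_r(y+tv)\,dt\qquad\text{for }h>0.
\]
Thus $\partial_vu_{i,r}\ge\nu_r$ in the sense of distributions. Let $u_i$ be a weak$^*$ limit in $L^\infty$ of $u_{i,r}$ along a sequence $r\to0$. Then
\begin{equation}\label{eq:bv}
  \partial_vu_i\ge\nu\qquad\text{for all }v\in V_i.
\end{equation}
Nonnegative distributions are measures and $V_i$ spans $\R^n$, so $u=(u_1,\dots,u_J)$ is locally of bounded variation.

Write $D^su=a\otimes\xi\,|D^su|$ and take singular parts in \eqref{eq:bv}. It follows that the singular part of $\nu$ has a density $\varrho$ with respect to $|D^su|$. At $|D^su|$-almost every $y$, we have
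\[
  0\le\varrho(y)\le a_i(y)\,\xi(y)\cdot v
\]
for all $i$ and all $v$ in a countable dense subset of $V_i$, and hence for all $v\in V_i$. Since $n\ge2$, some $V_i$ contains a vector orthogonal to $\xi(y)$. Therefore $\varrho=0$, and $\mu$ is absolutely continuous near the arbitrary point $x$.
\end{proof}

\section{Further remarks}

\begin{remark}
(1) It is important in \eqref{eq:balanced} that all $M$ shifts of a colouring are balanced, although only one of them is used in the end. This is what allows the next round to randomise a whole block without spoiling the estimates inside it, while keeping the mean of the new factor exactly $1$ at every point.

(2) The bound $n-1$ enters the construction through \eqref{eq:decay}. As long as the density grows by at most $b^\theta$ per generation with $\theta<1$, one subcube contributes little to the integral along a segment, and Lemma \ref{lem:shift} applies. Such growth can lower the dimension by any amount less than one.

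(3) Let $d_n(A)$ be the infimum of the Hausdorff dimensions of the sets that carry an isotropic doubling measure on $\R^n$ with constant $A$. Theorem \ref{thm:dim} and Lemma \ref{lem:lower} show that $n-1<d_n(A)<n$ for every $A>1$, and that $d_n(A)\to n-1$ as $A\to\infty$. We have not determined the rate of this convergence.
\end{remark}

\end{document}
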